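# $U$-statistics and changes in Kendall's tau under sharp strong mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CUSUM test for a change in Kendall's tau rests on an invariance principle for $U$-statistics. Dehling, Vogel, Wendler and Wied proved one for kernels of order two and data that are $P$-near epoch dependent on an absolutely regular process. We prove it for kernels of any order and a strongly mixing underlying process, under the Doukhan–Massart–Rio condition, which is sharp already for the sample mean. For bounded kernels this condition is $\sum\alpha_k<\infty$. The exponent 6 in the earlier approximation condition is lowered to any number above 1, and the value 1 is not admissible. In the absence of absolute regularity, the data must have a moment of some positive order, and we show that this hypothesis cannot be dropped. We also prove consistency of the long-run variance estimator. It follows that Kendall's tau can be tested for changes under summable strong mixing coefficients, with arbitrary tails and with ties.

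## 1. Introduction

A test for constant association between two financial series has to tolerate both heavy tails and serial dependence. Dehling, Vogel, Wendler and Wied (2017), henceforth DVWW, base such a test on Kendall's tau. Their main tool (their Theorem 2.5) is a functional limit theorem for $U$-statistics. It asks considerably more of the serial dependence than the corresponding theorem for the sample mean, where strong mixing at the rate of Doukhan, Massart and Rio (1994) is enough.

For absolutely regular data, Giraudo (2026) has come close to the conditions for the sample mean, and he asks for a result that involves strong mixing coefficients only. The known results of this kind (Dehling and Wendler, 2010; Bücher and Kojadinovic, 2016) require a decay faster than $k^{-3/2}$, even for bounded kernels of order two and bounded data.

This paper shows that the mixing rate for the sample mean suffices. The difficulty is that strong mixing provides no dimension-free coupling with independent blocks. In its place we prove a maximal inequality for polynomially many functions in which the mixing coefficient is paid only once, rather than once per function.

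Section 2 states the limit theorems, and Section 3 applies them to Kendall's tau. Section 4 examines the sharpness of the assumptions, and Section 5 compares the results with earlier work. The proofs are in the Appendix.

We write $|\cdot|$ for the maximum norm, $\|\cdot\|_p$ for the $L_p$ norm and $[x]_t=\max(-t,\min(x,t))$. For a real random variable $\xi$ we put
$$Q_\xi(u)=\inf\{t\ge0:P(|\xi|>t)\le u\},\qquad \psi_\xi(u)=\int_0^uQ_\xi^2(v)\,dv .$$
For a signed measure $\mu$, we write $\mu(f)$ for the integral and $\mu^s$ for the $s$-fold product. The constant $C$ may change from line to line.

## 2. Invariance Principle for $U$-Statistics under Strong Mixing

Let $((X_i,Z_i))_{i\in\mathbb Z}$ be strictly stationary, with $X_i\in\mathbb R^d$, and let $\mathcal F_j^k=\sigma(Z_j,\dots,Z_k)$. The strong mixing coefficients of $(Z_i)$ are
$$\alpha_k=\alpha(\mathcal F_{-\infty}^0,\mathcal F_k^\infty),\qquad \alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,\,B\in\mathcal B}|P(A\cap B)-P(A)P(B)|.$$
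The absolute regularity coefficients are denoted by $\beta_k$. They satisfy $\alpha_k\le\beta_k$.

For a symmetric measurable kernel $g$ of order $m\ge2$, let
$$U_n=\binom nm^{-1}\sum_{1\le i_1<\dots<i_m\le n}g(X_{i_1},\dots,X_{i_m}).$$
With independent copies $X_1^*,\dots,X_m^*$ of $X_0$, put
$$g^*=g(X_1^*,\dots,X_m^*),\qquad U=Eg^*,\qquad g_1(x)=Eg(x,X_2^*,\dots,X_m^*)-U.$$
We set $U_n=U$ for $n<m$. The first assumption bounds the tails of the kernel.

**Assumption 2.1.** There is a non-increasing, square integrable $Q:(0,1)\to[1,\infty)$ such that $Q_\xi\le Q$ for $\xi=g^*$ and for all $\xi=g(X_{i_1},\dots,X_{i_m})$ with $i_1<\dots<i_m$. We write $\psi(u)=\int_0^uQ^2$.

The second is a variation condition in the sense of Denker and Keller (1986). DVWW use it with $\gamma=1$.

**Assumption 2.2.** For some $\gamma>0$, the oscillation
$$\omega_\varepsilon=\sup\{|g(x_1,\dots,x_m)-g^*|:\ |x_s-X_s^*|<\varepsilon\text{ for all }s\}$$
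satisfies $E\omega_\varepsilon^2=O(\varepsilon^\gamma)$ as $\varepsilon\to0$.

The third says that $(X_i)$ is near epoch dependent in probability ($P$-NED) on a strongly mixing process. Its second half is void if $X_i=Z_i$.

**Assumption 2.3.** We have $\psi(\alpha_k)=O(1/k)$. Further, there are $\lambda>1$ and measurable functions $f_k$ such that
$$p_k=P\big(|X_0-f_k(Z_{-k},\dots,Z_k)|>k^{-\lambda/\gamma}\big)\quad\text{satisfies}\quad\psi(p_k)=O(k^{-\lambda}).$$

**Assumption 2.4.** At least one of the following holds.

(a) $E|X_0|^\vartheta<\infty$ for some $\vartheta>0$.

(b) $Q(u)=O(u^{-1/(2+\delta)})$ and $\beta_k=O(k^{-b})$ for some $\delta>0$ and $b>(2+\delta)/(1+\delta)$.

Under (a), neither $\vartheta$ nor $d$ nor $m$ enters the required mixing rate.

**Theorem 2.5.** *Let Assumptions 2.1–2.4 hold.*

*(i) For some $\varepsilon>0$, almost surely,*
$$U_n-U=\frac mn\sum_{i=1}^ng_1(X_i)+O(n^{-1/2-\varepsilon}).$$

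*(ii) Suppose in addition that*
$$\sum_{k\ge1}\psi_{g_1(X_0)}(\alpha_k)<\infty. \tag{1}$$
*Then the series $\sigma^2=\sum_{k\in\mathbb Z}\operatorname{Cov}(g_1(X_0),g_1(X_k))$ converges absolutely, and*
$$\Big(\frac{\lfloor ns\rfloor}{\sqrt n}\,(U_{\lfloor ns\rfloor}-U)\Big)_{s\in[0,1]}\xrightarrow{d}m\sigma W\quad\text{in }D[0,1],$$
*where $W$ is a standard Brownian motion.*

Both mixing requirements follow from the single Doukhan–Massart–Rio condition $\sum_k\psi(\alpha_k)<\infty$, because $\psi_{g_1(X_0)}\le4\psi$. The table lists sufficient conditions in three standard cases. For its second row, take $Q(u)=Cu^{-1/(2+\delta)}$ and check (1) by Hölder's inequality.

| Kernel | Mixing | Approximation |
|---|---|---|
| bounded | $\sum\alpha_k<\infty$ | $p_k=O(k^{-\lambda})$ |
| uniform $(2+\delta)$-moments | $\sum k^{2/\delta}\alpha_k<\infty$ | $p_k=O(k^{-\lambda(2+\delta)/\delta})$ |
| $\int_0^1Q^2(u)\log(1/u)\,du<\infty$ | $\alpha_k$ decays geometrically | $\psi(p_k)=O(k^{-\lambda})$ |

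Now let $m=2$. We estimate $\sigma^2$ as DVWW do, by
$$\hat\sigma_n^2=\frac1n\sum_{i,k=1}^n\kappa\Big(\frac{i-k}{b_n}\Big)\hat g_1(X_i)\hat g_1(X_k),\qquad \hat g_1(x)=\frac1n\sum_{k=1}^ng(x,X_k)-\frac1{n^2}\sum_{i,k=1}^ng(X_i,X_k).$$

**Assumption 2.6.** We have $\kappa(t)=\int\cos(tx)\varphi(x)\,dx$ with $\varphi$ integrable, and $\kappa(0)=1$. On $[0,\infty)$, $|\kappa|$ has a non-increasing integrable majorant. Moreover $b_n\to\infty$ and $b_n=o(\sqrt n)$.

The Bartlett and quartic weights are admissible.

**Theorem 2.7.** *Let $m=2$ and $E|g(X_0,X_0)|<\infty$. Under Assumptions 2.1–2.4, Assumption 2.6 and (1), $\hat\sigma_n^2\to\sigma^2$ in probability.*

The two theorems give the null distribution of the CUSUM statistic by continuous mapping.

**Corollary 2.8.** *Under the hypotheses of Theorem 2.7, if $\sigma^2>0$, then*
$$\frac1{2\hat\sigma_n}\max_{2\le k\le n}\frac k{\sqrt n}|U_k-U_n|\xrightarrow{d}\sup_{0\le s\le1}|W(s)-sW(1)|. \tag{2}$$

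## 3. Change-point Detection for Kendall's tau

For bivariate data $X_i=(X_i^{(1)},X_i^{(2)})$, Kendall's tau is the $U$-statistic with kernel
$$g(x,y)=\operatorname{sgn}(x^{(1)}-y^{(1)})\operatorname{sgn}(x^{(2)}-y^{(2)}).$$
It depends on ranks only, so no condition on the tails is needed.

**Corollary 3.1.** *Let $g$ be Kendall's kernel, let $\sum\alpha_k<\infty$, and let Assumption 2.6 hold. Suppose that either*

*(i) $X_i=Z_i$, with an arbitrary distribution, or*

*(ii) both marginal distribution functions are Lipschitz, and $P(|X_0-f_k(Z_{-k},\dots,Z_k)|>k^{-\lambda})=O(k^{-\lambda})$ for some $\lambda>1$.*

*Then the conclusions of Theorems 2.5 and 2.7 hold, and so does (2) if $\sigma^2>0$.*

## 4. Sharpness of the Assumptions

For $g(x,y)=x+y$, the statistic $U_n$ is twice the sample mean. The examples of Doukhan, Massart and Rio (1994) and Bradley (1997) therefore show that (1) cannot be essentially weakened. Bradley (1989) gives a three-state sequence with $\beta_k=O(1/k)$ for which the central limit theorem fails.

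The value $\lambda=1$ is not admissible. Let the $Z_i$ be independent standard normal variables, and put $X_i=\sum_{k\ge2}Z_{i-k}/(k\log k)$. Take $g(x,y)=x+y$, $\gamma=2$ and $Q(u)=C\sqrt{\log(e/u)}$. Cutting the series at $k$ leaves a normal error with variance at most $1/(k\log^2k)$. With $\lambda=1$ this gives $p_k\le2\exp(-\frac12\log^2k)$, so all the other hypotheses hold. But $\sqrt nU_n$ is normal, and its variance tends to infinity because the coefficients are positive and not summable.

Finally, Assumption 2.4 cannot be omitted, and Assumption 2.2 cannot be replaced by continuity, however fast the strong mixing coefficients decay.

**Theorem 4.1.** *For any positive numbers $\varepsilon_k$ there are a stationary real sequence $X_i=Z_i$ with $\alpha_k\le\varepsilon_k$ for all $k\ge1$, and a bounded symmetric kernel of order two, such that $\sqrt n(U_n-U)$ is not tight. One can arrange either that $g$ is Lipschitz, or that $g$ is continuous and $X_i\in[0,1]$.*

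## 5. Previous Results

DVWW assume $m=2$, $\gamma=1$ and uniform $(2+\delta)$-moments, also for the approximating variables. They require $\sum k\beta_k^{\delta/(2+\delta)}<\infty$ and the approximation rate in the second row of our table with $\lambda=6$. These hypotheses imply ours, with alternative (b). The moment bound for $g^*$ follows by Fatou's lemma, since $(X_0,X_k)$ converges in law to $(X_1^*,X_2^*)$ and $g$ is almost surely continuous at that point. Thus Theorem 2.5 contains their theorem. For polynomial rates, it lowers the mixing threshold from $2(2+\delta)/\delta$ to $(2+\delta)/\delta$.

Under strong mixing, Bücher and Kojadinovic (2016, Proposition 2.3), building on Dehling and Wendler (2010), treat $m=2$ and $X_i=Z_i$. They assume uniform $(2+\delta)$-moments, Assumption 2.4(a), and $\alpha_k=O(k^{-b})$ with
$$b>\max\Big\{\frac32+\frac1{2\vartheta}+\frac5{2\delta}+\frac1{\vartheta\delta},\ \frac{2+\delta}\delta\Big\}.$$
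Their variation condition is $E\omega_\varepsilon=O(\varepsilon)$, which our proof also covers (Remark C.1). For such kernels Theorem 2.5 removes the first term of the maximum. Fischer, Fried and Wendler (2016) prove a central limit theorem for bounded kernels of higher order. For rank statistics of continuous data with $\alpha_k=O(k^{-b})$, $b>1$, the sequential empirical process (Bücher, 2015) offers another route.

Under absolute regularity the theory goes back to Yoshihara (1976). Giraudo (2023, 2026) obtains the invariance principle under (1) and moment conditions, with $k^2\beta_k\to0$ for $m=2$ and $\sum k\beta_k<\infty$ for general $m$. He needs no regularity of the kernel, so his theorems are not contained in ours. Theorem 4.1 shows that this freedom is lost under strong mixing.

For functionals of independent variables, not necessarily stationary, Tsyawo (2026, Theorem 3) requires an $L_2$ approximation error $O(k^{-\eta})$ for the kernel, with $\eta>1$. Our assumption corresponds to $\eta>1/2$.

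## 6. Conclusion

For kernels satisfying a variation condition and data with some finite moment, $U$-statistics obey the invariance principle under the same strong mixing condition as partial sums. We have not determined the weakest tail condition that can replace Assumption 2.4(a), or which logarithmic corrections are admissible at $\lambda=1$. Variance estimation has been treated for order two only.

## Appendix

Appendix A proves the maximal inequality, Appendix B treats partial sums, and Appendix C proves the results of the main text. We use the following published results.

**(R1)** (Rio, 1993.) If $\alpha(\sigma(\xi),\sigma(\xi'))\le\alpha$, then $|\operatorname{Cov}(\xi,\xi')|\le4\int_0^\alpha Q_\xi Q_{\xi'}\le4\sqrt{\psi_\xi(\alpha)\psi_{\xi'}(\alpha)}$.

**(R2)** (Doukhan, Massart and Rio, 1994.) Let $(\xi_i)$ be stationary, centered and square integrable, with strong mixing coefficients $\alpha_k'$ such that $\sum\psi_{\xi_0}(\alpha_k')<\infty$. Then $n^{-1/2}\sum_{i\le ns}\xi_i$ converges in $D[0,1]$ to a Brownian motion with variance $\sum_kE\xi_0\xi_k$.

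**(R3)** (Stout, 1974, Theorem 2.4.1.) If $V_0=0$ and $E(V_{k'}-V_k)^2\le B(k'-k)$ for $0\le k<k'\le n$, then $E\max_{k\le n}V_k^2\le Bn\log_2^2(2n)$.

**(R4)** (Bradley, 2005, Theorem 5.1.) The strong mixing coefficients of a countable family of independent processes, taken jointly, are at most the sums of the individual coefficients.

**(R5)** (Grothendieck's theorem; Pisier, 2012, Theorem 2.1.) Let $\Lambda$ be a bilinear form on $\mathbb R^I\times\mathbb R^J$, with $I,J$ finite, such that $|\Lambda(x,y)|\le B|x||y|$. Then there are probability vectors $u,v$ with $|\Lambda(x,y)|\le2B(\sum u_ix_i^2)^{1/2}(\sum v_jy_j^2)^{1/2}$.

We also use that $\psi_\xi(u)=\sup\{E\xi^2\chi:0\le\chi\le1,\ E\chi\le u\}$. Hence $\xi\mapsto\sqrt{\psi_\xi(u)}$ is a seminorm, and conditional expectations do not increase it. A sequence has *window $l$* if its $i$th term is a fixed function of $Z_{i-l},\dots,Z_{i+l}$.

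### A. A maximal inequality under strong mixing

The first lemma is a quantitative form of the principle that strong mixing is "$\rho$-mixing except on small sets" (Bradley, 1990). Grothendieck's inequality was applied to strong mixing earlier by Dehling and Philipp (1982).

**Lemma A.1.** *Let $p\ge2$ and $0<\varepsilon<1$, and let $\mathcal A,\mathcal B$ be finite $\sigma$-fields with $\alpha(\mathcal A,\mathcal B)\le\alpha$. There are $A\in\mathcal A$ and $B\in\mathcal B$ with $P(A^c),P(B^c)\le C_{p,\varepsilon}\alpha$ such that*
$$|\operatorname{Cov}(\xi1_A,\xi'1_B)|\le\varepsilon\|\xi\|_s\|\xi'\|_{s'}$$
*for all $\mathcal A$-measurable $\xi$, all $\mathcal B$-measurable $\xi'$ and all conjugate exponents $s,s'\le p$.*

*Proof.* The covariance is a bilinear form in the values of $\xi,\xi'$ on the atoms, and its norm is at most $4\alpha$. Take $u,v$ from (R5), and put $\rho=(\varepsilon/2)^{p/2}$. Let $A$ be the union of the atoms $A_i$ with $8\alpha u_i\le\rho P(A_i)$, and define $B$ in the same way. Then $P(A^c),P(B^c)\le8\alpha/\rho$.

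The form $\operatorname{Cov}(\xi1_A,\xi'1_B)$ has norm at most $\rho$ on $L_2\times L_2$. It has norm at most 2 on $L_1\times L_\infty$ and on $L_\infty\times L_1$. By the Riesz–Thorin theorem, its norm on $L_s\times L_{s'}$ is at most $2\rho^{2/p}=\varepsilon$. ∎

We now remove these small sets at every node of a binary tree. What remains can be handled by the doubling argument known from $\rho$-mixing (cf. Shao, 1995).

**Lemma A.2.** *Let $p\ge4$ be even. Let $\xi_1,\dots,\xi_N$ be centered random vectors with finitely many values, such that $\alpha(\sigma(\xi_i:i\le k),\sigma(\xi_i:i>k))\le\alpha$ for all $k$. There is a decomposition $\sum_{i\le k}\xi_i=S_k'+S_k''$, $k\le N$, with the following properties. Here $\phi$ is any linear functional, $s_\phi=\max_i\|\phi(\xi_i)\|_2$, and $C$ depends on $p$ only.*

*(i) $\|\phi(S_k')\|_p\le CN^{2/p}\big(\sqrt Ns_\phi+\max_i\|\phi(\xi_i)\|_\infty\big)$.*

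*(ii) For every seminorm $|\cdot|_*$, we have $E\max_k|S_k''|_*\le C\sqrt\alpha\,N^{1+2/p}\max_i(E|\xi_i|_*^2)^{1/2}$.*

*(iii) Outside one event of probability at most $CN\alpha$, we have $|\phi(S_k'')|\le C\sqrt\alpha Ns_\phi$ for all $k$ and all $\phi$.*

*Proof.* Append zeros so that $N$ is a power of 2. Put $\varepsilon=2^{-p-1}$ and $\pi=C_{p,\varepsilon}\alpha$, and note that $1+\varepsilon\le3^{1/p}$. If $\sqrt\pi>\varepsilon$, the choice $S_k'=0$ works. So assume $\sqrt\pi\le\varepsilon$.

For each dyadic interval $I$ with halves $I',I''$, apply Lemma A.1 to the $\sigma$-fields generated by the two halves. This gives events $A_{I'},A_{I''}$. Define $V_{\{i\}}=\xi_i$ and
$$V_I=\sum_{J\in\{I',I''\}}\big(1_{A_J}V_J-E(1_{A_J}V_J)\big),\qquad R_J=1_{A_J^c}V_J-E(1_{A_J^c}V_J).$$
Each $V_I$ is a centered function of $(\xi_i)_{i\in I}$, and $V_{I'}+V_{I''}-V_I=R_{I'}+R_{I''}$. Split $\{1,\dots,k\}$ into dyadic intervals of distinct lengths, and let $S_k'$ be the sum of the corresponding $V_I$. Then $S_k''$ is a sum of terms $R_J$ with distinct $J$.

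Let $s_j,t_j,v_j$ be the maxima of $\|\phi(V_I)\|_2$, $\|\phi(V_I)\|_p$ and $(E|V_I|_*^2)^{1/2}$ over $|I|=2^j$. Lemma A.1 gives $s_{j+1}^2\le2(1+\varepsilon)s_j^2$, so $s_j\le2^{j/2}3^{j/p}s_0$.

Put $x=1_{A_{I'}}\phi(V_{I'})$ and $y=1_{A_{I''}}\phi(V_{I''})$, where $|I'|=2^j$. For $0<r<p$, Lemma A.1 and interpolation between $L_2$ and $L_p$ give
$$|Ex^ry^{p-r}|\le\|x\|_{p-1}^r\|y\|_{p-1}^{p-r}+\varepsilon t_j^p\le2\varepsilon t_j^p+Cs_j^p.$$
Hence $E(x+y)^p\le3t_j^p+Cs_j^p$. After centering, $t_{j+1}\le3^{1/p}t_j+Cs_j$. It follows that $t_j\le C3^{j/p}(t_0+2^{j/2}s_0)$, and summing over $j$ proves (i).

Since $E(1_{A_J}V_J)=-E(1_{A_J^c}V_J)$, we have $v_{j+1}\le2(1+\sqrt\pi)v_j$, so $v_j\le2^j3^{j/p}v_0$. Also $E|R_J|_*\le2\sqrt\pi v_j$ for $|J|=2^j$. There are $N2^{-j}$ such intervals, and summing proves (ii).

The intersection of all $A_J$ has probability at least $1-2N\pi$. On it, $|\phi(R_J)|\le\sqrt\pi s_j$ for $|J|=2^j$. As $3^{1/p}<\sqrt2$, summing proves (iii). ∎

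**Lemma A.3.** *Fix $D,\eta>0$. Let $(W_i)$ have window $l$, finitely many values and marginal law $\nu$. Put $\mu_k=\sum_{i=1}^k(\delta_{W_i}-\nu)$. Let $q>2l$ be an integer, let $\mathcal H$ be a set of at most $n^D$ functions, and put*
$$\Lambda_q(f)=n^\eta\big(\sqrt{n/q}\,\|\mu_q(f)\|_2+q\|f\|_\infty\big).$$
*The following hold with constants depending on $D$ and $\eta$ only.*

*(i) With probability $1-O(1/n+n\alpha_{q-2l}/q)$, we have $|\mu_k(f)|\le\Lambda_q(f)$ for all $k\le n$ and $f\in\mathcal H$.*

*(ii) There is a decomposition $\mu_k=\mu_k'+\mu_k''$ into random signed measures with two properties. With probability $1-O(1/n)$, we have $|\mu_k'(f)|\le\Lambda_q(f)$ for all $k\le n$ and $f\in\mathcal H$. For every function $K\ge0$,*
$$E\max_{k\le n}|\mu_k''|(K)\le Cn^{1+\eta}\sqrt{\alpha_{q-2l}}\;\nu(K^2)^{1/2}.$$

*Proof.* Cut the sample into blocks of length $q$. Apply Lemma A.2, with an even $p\ge\max(4,(D+4)/\eta)$, to the centered measures of the complete odd blocks, and separately to those of the even blocks. Assign the incomplete block to $\mu_k'$. It contributes at most $2q\|f\|_\infty$.

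Part (i) of Lemma A.2, Markov's inequality and a union bound give the claim on $\mu_k'$, even with $\Lambda_q/2$. Part (ii), with $|\mu|_*=|\mu|(K)$, gives the claim on $\mu_k''$. For the first assertion we may assume $n\alpha_{q-2l}/q\le1$. Part (iii) then gives $|\mu_k''(f)|\le\Lambda_q(f)/2$ for large $n$, outside an event of the stated probability. ∎

### B. Partial sums of near epoch dependent sequences

Let $(u_i)$ be centered, square integrable and jointly stationary with $(Z_i)$. Write
$$u_i^{(k)}=E(u_i\mid\mathcal F_{i-k}^{i+k}),\qquad d_k(u)=\|u_0-u_0^{(k)}\|_2,\qquad S_k(u)=\sum_{i=1}^ku_i.$$
Let $\mathcal N(u)$ be the supremum of $\|\sum c_iu_i\|_2$ over finite complex sequences with $\sum|c_i|^2\le1$. This is a seminorm, and $\mathcal N(u)^2\le\sum_k|Eu_0u_k|$.

**Lemma B.1.** *Let $(\xi_i)$ be such a sequence, with $d_k(\xi)=O(k^{-\lambda/2})$ for some $\lambda>1$ and $\sum\psi_{\xi_0}(\alpha_k)<\infty$.*

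*(i) The series $\sigma^2(\xi)=\sum_kE\xi_0\xi_k$ converges absolutely.*

*(ii) The sequence $\xi$ is an $\mathcal N$-limit of bounded centered sequences with finite windows.*

*(iii) $n^{-1/2}S_{\lfloor ns\rfloor}(\xi)\xrightarrow{d}\sigma(\xi)W$ in $D[0,1]$.*

*Proof.* Assume $\xi_0\ne0$, and write $\Psi=\psi_{\xi_0}$.

*Parts (i) and (ii).* For a general sequence $u$, put $A_l=\sum_{|k|<l}|Eu_0u_k|$. Let $l\ge4$ be a power of 2, and put $u'=u^{(l/4)}$ and $w=u-u'$. Then
$$Eu_0u_k=Eu_0'u_k'+Ew_0u_k+Ew_0u_{-k}-Ew_0w_k.$$
Choosing signs and applying the Cauchy–Schwarz inequality gives $\sum_{l\le k<2l}|Ew_0u_{\pm k}|\le d_{l/4}(u)\sqrt{lA_l}$. With (R1) we obtain
$$A_{2l}\le\big(\sqrt{A_l}+2\sqrt l\,d_{l/4}(u)\big)^2+8l\,\psi_{u_0}(\alpha_{l/2}).$$
By induction,
$$\sqrt{A_\infty}\le C\sum_{j\ge0}2^{j/2}d_{2^j}(u)+C\Big(\|u_0\|_2^2+\sum_k\psi_{u_0}(\alpha_k)\Big)^{1/2}. \tag{3}$$
This proves (i).

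For $u=\xi-\xi^{(t)}$ we have $d_k(u)=d_{\max(k,t)}(\xi)$ and $\psi_{u_0}\le\min(d_t(\xi)^2,4\Psi)$. So $\mathcal N(\xi-\xi^{(t)})\to0$, by (3) and dominated convergence. For fixed $t$, the same argument applies to the centered version of $\xi^{(t)}-[\xi^{(t)}]_B$ as $B\to\infty$. This proves (ii).

*Part (iii).* Each $\xi^{(t)}$ satisfies (R2), and $|\sigma(\xi)-\sigma(\xi^{(t)})|\le\mathcal N(\xi-\xi^{(t)})$. It therefore suffices to prove
$$\limsup_n n^{-1/2}E\max_{k\le n}|S_k(\xi-\xi^{(t)})|\le C\mathcal N(\xi-\xi^{(t)}). \tag{4}$$

Let $w=\xi^{(l)}-\xi^{(l')}$ with $l'\le l$, and form block sums of length $3l$. From each block sum subtract its conditional expectation given the earlier blocks of the same parity. Doob's inequality bounds the two resulting martingales, and (R1) bounds the $L_1$ norms of the conditional expectations. For every $B\ge0$ this gives
$$E\max_{k\le n}|S_k(w)|\le C\sqrt{n/l}\,\|S_{3l}(w)\|_2+Cn\sqrt{\alpha_l\Psi(\alpha_l)}+3lB+C\sqrt{nl}\,\|(|w_0|-B)_+\|_2. \tag{5}$$
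The last two terms account for the incomplete block.

Fix $0<\varepsilon<1$. For large $n$, define $v$ by $v\Psi(v)=1/n$, and put
$$x=1/\Psi(v),\qquad K=\sqrt n/x=\sqrt{\Psi(v)/v},\qquad l_0=\lceil\varepsilon x\rceil .$$
Then $x\to\infty$. Since $K\ge Q_{\xi_0}(v)$, we have $\|(|\xi_0|-K)_+\|_2^2\le1/x$. By Jensen's inequality the same holds for every $\xi_0^{(l)}$.

Monotonicity and summability give $\Psi(\alpha_l)\le\varepsilon^2/l<\Psi(v)$ for $l\ge l_0$ and large $n$. Hence $\alpha_l\le v$. By concavity of $\Psi$,
$$\sqrt{\alpha_l\Psi(\alpha_l)}\le\Psi(\alpha_l)/K\le\varepsilon^2/(lK).$$
Apply (5) to $\xi^{(l_0)}-\xi^{(t)}$ with $B=2K$, and to $\xi^{(2l)}-\xi^{(l)}$ for $l=l_0,2l_0,4l_0,\dots$ with $B=0$. The sum of the bounds is at most
$$C\sqrt n\,\big(\mathcal N(\xi^{(l_0)}-\xi^{(t)})+\sqrt\varepsilon+l_0^{(1-\lambda)/2}\big).$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves (4). ∎

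### C. Proofs of Sections 2, 3 and 4

We bound the kernel from above by a sum of $O(\log n)$ discrete kernels with growing windows. The use of brackets with a level-dependent truncation follows Ossiander (1987). Throughout, $n$ is large, and constants do not depend on $n$ or on the level $j$.

**Truncation levels.** Choose $C_0$ with $\psi(\alpha_k)\le C_0/k$ and $\psi(p_k)\le C_0k^{-\lambda}$. For $x>0$ put
$$u(x)=\sup\{u\le1:\psi(u)\le C_0/x\},\qquad M(x)=\sqrt{\psi(u(x))/u(x)}.$$
The function $M\ge1$ is continuous and non-decreasing. Every $\xi$ in Assumption 2.1 satisfies $P(|\xi|>M(x))\le u(x)$. Hence
$$\alpha_k\le u(k),\qquad p_k\le u(k^\lambda),\qquad u(x)M(x)^2\le\frac{C_0}x,\qquad E\xi^21_{\{|\xi|>M(x)\}}\le\frac{C_0}x. \tag{6}$$

**Constants.** Under (a), assume $\vartheta\le1$. Put $\zeta=1/(2m+8)$ and $c_1=\vartheta\zeta/(4d)$. Choose $c_0>0$ with $\lambda c_0\le c_1/4$ and $d\lambda c_0/\gamma\le\zeta/4$.

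Under (b), assume $b<2$ and put $\theta=1/(2+2\delta)$. Choose $c_0>0$ with $\lambda c_0\le1/16$ and $2c_0\le1/2-\theta$.

In both cases $\lambda c_0\le1/16$. Choose $c>0$ with $8c\le c_0$ and $4c\le c_0(\lambda-1)$. Under (b), require also $6c\le b-1-2\theta$. Define $x_n$ and $T$ by
$$x_nM(x_n)=n^{1/2+c},\qquad T=M(x_n).$$
Then $x_n\to\infty$ and $T\le n^{1/2+c}$. Under (b), $M(x)\le Cx^{1/\delta}$ for $x\ge1$, and so $T\le Cn^{\theta+c}$.

**Discretization.** Let $j_0=\lceil c_0\log_2n\rceil$, $J=\lfloor\log_2n\rfloor$ and $\varepsilon_j=2^{-j\lambda/\gamma}$. For $l=2^j$, $j\le J$, we construct $Y_{i,j}$ from $\tilde X=f_l(Z_{i-l},\dots,Z_{i+l})$ in three steps.

1. Replace $\tilde X$ by 0 if $P(|X_i-\tilde X|>\varepsilon_j\mid\mathcal F_{i-l}^{i+l})>1/2$. This event has probability at most $2p_l$.
2. Round to a nearest point of $\varepsilon_j\mathbb Z^d$.
3. Under (a), replace the result by 0 if its norm exceeds $n^{(\lambda+2)/\vartheta}+2$.

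The sequence $(Y_{i,j})_i$ has window $l$. Under (a) it takes polynomially many values in $n$. With $B_{i,j}=\{|X_i-Y_{i,j}|\ge2\varepsilon_j\}$ we have
$$P(|Y_{i,j}|>t+2)\le2P(|X_0|>t),\qquad P(B_{i,j})\le3u(2^{j\lambda})+Cn^{-\lambda-2}. \tag{7}$$
The first bound is due to step 1. It holds before step 3 as well, which gives the second.

**Decomposition of the kernel.** Put $T_j=\min(M(2^{j\lambda}),T)$ and $r_j=4\varepsilon_j/(1-2^{-\lambda/\gamma})$, so that $r_{j-1}-r_j=4\varepsilon_{j-1}$. Define
$$g^{(j)}(y_1,\dots,y_m)=\sup\{[g(x_1,\dots,x_m)]_{T_j}:\ |x_s-y_s|<r_j\text{ for all }s\}.$$
A star denotes evaluation at $m$ independent copies of $(X_0,(Y_{0,j})_j)$. Then
$$E\big(g^{(j)*}-[g^*]_T\big)^2\le C2^{-j\lambda}. \tag{8}$$
Indeed, outside the $m$ copies of $B_{0,j}$ we have $|g^{(j)*}-[g^*]_{T_j}|\le\min(\omega_{2r_j},2T_j)$, to which Assumption 2.2 applies. The exceptional events contribute at most $4mT_j^2P(B_{0,j})$. This term and $E([g^*]_T-[g^*]_{T_j})^2$ are $O(2^{-j\lambda})$ by (6) and (7).

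**Remark C.1.** Assumption 2.2 is used only for (8). If $Q(u)=O(u^{-1/(2+\delta)})$, it can be replaced by $E\omega_\varepsilon=O(\varepsilon)$, with $\gamma=\delta/(1+\delta)$. In that case $E\min(\omega_{2r_j},2T_j)^2\le CT_j\varepsilon_j\le C2^{-j\lambda}$.

Let $W_{i,j_0}=Y_{i,j_0}$ and $h_{j_0}=g^{(j_0)}$. For $j_0<j\le J$, let $W_{i,j}=(Y_{i,j},Y_{i,j-1})$. Let $D_j$ be $g^{(j)}$ of the first components minus $g^{(j-1)}$ of the second components, and put
$$h_j=[D_j]_{t_j},\qquad t_j=n^{1/2-2c}2^{-j}.$$
All these kernels are symmetric, and $|h_j|\le2T_j$. By (8),
$$\|h_{j_0}^*\|_2\le C,\qquad \|h_j^*\|_2^2\le\|D_j^*\|_2^2\le C2^{-j\lambda}\quad(j>j_0). \tag{9}$$

Call a level $j>j_0$ *clipped* if $t_j<2T$. The level $J$ is clipped, and $h_j=D_j$ at the other, unclipped levels above $j_0$. At a clipped level, $2^{j+1}>x_nn^{-3c}$ and $2^{j-1}\ge n^{c_0}$. Therefore $2^{(j-1)\lambda}\ge x_n$, and so $T_{j-1}=T_j=T$.

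Outside $B_{i,j}\cup B_{i,j-1}$, the ball of radius $r_j$ about $Y_{i,j}$ contains $X_i$ and lies in the ball of radius $r_{j-1}$ about $Y_{i,j-1}$. If this holds for all arguments and $j$ is clipped, then $[g]_T\le g^{(j)}$ and $D_j\le0$, whence $D_j\le h_j$. Put
$$e_i=4T\sum_{j\text{ clipped}}1_{B_{i,j}\cup B_{i,j-1}}.$$
Telescoping gives, for every tuple $\mathbf i=(i_1,\dots,i_m)$,
$$[g(X_{\mathbf i})]_T\le\sum_{j=j_0}^Jh_j(W_{\mathbf i,j})+\sum_{s=1}^me_{i_s},\qquad Ee_i\le Cn^{-1/2-c}\log n. \tag{10}$$
The bound on $Ee_i$ follows from (7) and $Tu(x_n)\le C_0/(x_nT)$.

By (6), $E|\xi-[\xi]_T|\le C_0n^{-1/2-c}$ for every $\xi$ in Assumption 2.1. Together with (8), (9) and $|x-[x]_t|\le x^2/t$, this yields
$$E\Big|g^*-\sum_jh_j^*\Big|\le Cn^{-1/2-c}+C2^{-J\lambda/2}+C\sum_{j>j_0}\frac{2^{-j\lambda}}{t_j}\le Cn^{-1/2-c}. \tag{11}$$

**Lemma C.2.** *Fix $j_0\le j\le J$. Write $W_i=W_{i,j}$, let $\nu$ be its law, and put $\mu_k=\sum_{i\le k}(\delta_{W_i}-\nu)$. With probability $1-O(n^{-c})$,*

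*(i) $\max_{k\le n}|(\mu_k^s\otimes\nu^{m-s})(h_j)|\le Cn^{s-1/2-c/4}$ for $s=2,\dots,m$;*

*(ii) if $m=2$, then $\sum_{i\le n}\mu_n(h_j(W_i,\cdot))^2\le Cn^{9/4}$.*

*Moreover, (iii) $E|h_j(W_{\mathbf i})|\le Cn^{1/2-2c}$ for every tuple $\mathbf i$.*

*Proof.* Put $l=2^j$. Let $h$ be the kernel of order $s$ obtained by integrating out $m-s$ arguments of $h_j$. Write $H=\|h\|_\infty$ and $\|h\|_2=\nu^s(h^2)^{1/2}$.

If $\|f\|_\infty\le2M(l^\lambda)$ and $k\le4n$, then
$$E\mu_k(f)^2\le Ck\big(l^\lambda\nu(f^2)+\log n\big). \tag{12}$$
To see this, bound the covariances at lags up to $2l+l^\lambda$ by $\nu(f^2)$. At lag $2l+t$ with $t\ge l^\lambda$, (R1) and (6) give the bound $16M(t)^2\alpha_t\le C/t$.

*Case (a), step 1: bounds valid at every level.* Put $q=2l+\lceil x_n\rceil$ and $\eta=c/8$. By (6), $n\alpha_{q-2l}/q\le C_0n^{-2c}$. For an $(s-1)$-tuple $z$, define
$$h_z=h(z,\cdot),\qquad v_1(z)=\nu(h_z^2),\qquad v_2(z)=E\mu_q(h_z)^2/q.$$
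Put further
$$\Gamma=l^{\lambda/2}\|h\|_2+lH/\sqrt n+n^c,\qquad K(y)=\Gamma+\nu^{s-2}(v_2(y,\cdot))^{1/2}.$$
Then $qH\le C\sqrt n\,\Gamma$ and $q\|v_2\|_\infty/n\le C\Gamma^2$. By (12), $\nu(K^2)\le C\Gamma^2$.

Apply Lemma A.3(i) with exponent $\eta/m$. The class $\mathcal H$ consists of the $h_z$ and of all functions of one variable obtained from $v_1$ or $v_2$ by fixing some arguments and integrating out others. The resulting event has probability $1-O(n^{-2c})$, and we work on it.

Let $\pi=\nu+n^{-1}\sum_{i\le n}\delta_{W_i}$, so that $|\mu_k|\le n\pi$. For $f\ge0$ we have $E\mu_q(f)^2\le q^2\|f\|_\infty\nu(f)$. Hence every non-negative $f\in\mathcal H$ satisfies
$$\pi(f)\le Cn^{\eta/m}\big(\nu(f)+q\|f\|_\infty/n\big).$$
Using this for one variable at a time gives
$$\pi^{s-1}(v_1)\le Cn^\eta\big(\|h\|_2^2+qH^2/n\big), \tag{13}$$
and likewise $\pi^{s-2}(v_2(y,\cdot))\le Cn^{(s-2)\eta/m}K(y)^2$. In addition, $|\mu_k(h_z)|\le Cn^{1/2+\eta/m}(\sqrt{v_2(z)}+\Gamma)$. Integrate this against $|\mu_k|^{s-2}$ and use the Cauchy–Schwarz inequality to obtain
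$$|\mu_k^{s-1}(h(y,\cdot))|\le Cn^{s-3/2+\eta}K(y)\quad\text{for all }y\text{ and all }k\le n. \tag{14}$$
This step did not use the symmetry of $h$.

We have $\Gamma\le Cn^c$ for $j>j_0$, and $\Gamma\le Cn^{\lambda c_0+c}$ for $j=j_0$. So (ii) follows from (14) and Markov's inequality for $\sum_iK(W_i)^2$.

*Case (a), step 2: the levels $j>j_0$.* Here $lH\le n^{1/2-2c}$ and $qH\le Cn^{1/2+c}$. By (9) and (13), $l\pi^{s-1}(v_1)\le Cn^{\eta-c}$.

Apply Lemma A.3(ii) to the functions $h_z$, now with block length $3l$. With probability $1-O(1/n)$, this gives $|\mu_k'(h_z)|\le Cn^\eta(\sqrt{nlv_1(z)}+lH)$ for all $z$ and $k$. Consequently
$$|(\mu_k^{s-1}\otimes\mu_k')(h)|\le Cn^{s-1/2+2\eta-c/2}=Cn^{s-1/2-c/4}.$$
Since $\alpha_l\le C_0n^{-c_0}$, we have $\max_k|\mu_k''|(K)\le n^{1+\eta+2c-c_0/2}$ with probability $1-O(n^{-c})$. By (14) and symmetry,
$$|(\mu_k^{s-1}\otimes\mu_k'')(h)|\le Cn^{s-1/2+2\eta+2c-c_0/2}\le Cn^{s-1/2-c}.$$
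This proves (i). Part (iii) holds because $|h_j|\le t_j$.

*Case (a), step 3: the level $j_0$.* Let $R$ be the set of states with $\nu$-mass below $n^{-\zeta}$. At most $Cn^{\zeta/2}$ lattice points have norm at most $n^{\zeta/(4d)}+2$. Hence (7) gives $\nu(R)\le Cn^{-c_1}$.

There are at most $n^\zeta$ states outside $R$. When all arguments lie outside $R$, (9) gives $|h|,|h_{j_0}|\le Cn^{m\zeta/2}$. Thus $E|h_{j_0}(W_{\mathbf i})|\le Cn^{1/4}+CTn^{-c_1}$, which proves (iii).

Let $\mu_k^\circ$ and $\mu_k^R$ be the restrictions of $\mu_k$ to $R^c$ and $R$. By symmetry,
$$\mu_k^s(h)=(\mu_k^\circ)^s(h)+\sum_{t=0}^{s-1}\big(\mu_k^R\otimes(\mu_k^\circ)^t\otimes\mu_k^{s-1-t}\big)(h).$$
The first term is bounded by $Cn^{m\zeta/2}n^{s-2}(\sum_{w\notin R}|\mu_k(\{w\})|)^2$. By (12) and (R3), its maximum over $k$ has mean at most
$$Cn^{s-1+(m/2+2)\zeta+\lambda c_0}\log^2n\le Cn^{s-5/8}.$$
For the $t$th term of the sum, apply (14) to $h$ multiplied by the indicators of $R^c$ in the arguments $2,\dots,t+1$. This bounds the term by $Cn^{s-1/2+\eta}\pi(K1_R)$, with the corresponding function $K$. Moreover
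$$E\pi(K1_R)\le Cn^{\lambda c_0+c}\,\nu(R)^{1/2}\le Cn^{c-c_1/4}\le Cn^{-7c}.$$
Markov's inequality proves (i).

*Case (b).* We use the counting argument of Yoshihara (1976); see also Giraudo (2026). At every level $l\|h_j\|_\infty\le Cn^{1/2-2c}$, which gives (iii). Put $\beta_t'=1$ for $t\le2l$ and $\beta_t'=\beta_{t-2l}$ otherwise. Then
$$\Xi:=H^2\sum_{t=0}^n(t+1)\beta_t'\le CH^2(l^2+n^{2-b})\le Cn^{1-4c}.$$

Write $\mu_k^s(h)=\sum_{i_1,\dots,i_s\le k}\tilde h(W_{\mathbf i})$, where $|\tilde h|\le2^sH$ and $\tilde h$ integrates to zero in each argument. Expand the square of $\mu_{k'}^s(h)-\mu_k^s(h)$, and order the $2s$ indices of each term. Let $t$ be the larger of the first and the last gap. Replacing the variable isolated by this gap with an independent copy makes the mean zero. So the mean of the term is $O(H^2\beta_t')$.

The largest index lies in $(k,k']$, so at most $C(k'-k)n^{2s-3}(t+1)$ terms have a given value of $t$. By (R3), $E\max_k\mu_k^s(h)^2\le Cn^{2s-2}\Xi\log^2n$. Chebyshev's inequality gives (i).

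For (ii), expand $E\mu_n(h(W_i,\cdot))^2$ as a sum over pairs $(k,k')$. Let $t$ be the larger of the two gaps between $i,k,k'$. Replacing the first argument $W_i$ with an independent copy changes the term by $O(H^2\beta_t')$. This is immediate if the gap isolates $i$. Otherwise both versions of the term are of that order. There are $O(t+1)$ pairs for each $t$. By (12),
$$E\mu_n(h(W_i,\cdot))^2\le Cn(l^\lambda\|h\|_2^2+\log n)+C\Xi\le Cn^{9/8},$$
and Markov's inequality gives (ii). ∎

**Proof of Theorem 2.5 (invariance principle).** Let $\bar h_j$ be $h_j$ with all arguments but one integrated out. Conditioning in (11) gives
$$E\Big|\sum_j\bar h_j(W_{i,j})-U-g_1(X_i)\Big|\le Cn^{-1/2-c}. \tag{15}$$
Expand $(k\nu+\mu_k)^m(h_j)$ and use Lemma C.2(i). With probability $1-O(n^{-c})$, for all $k\le n$,
$$\sum_{\mathbf i\in\{1,\dots,k\}^m}h_j(W_{\mathbf i,j})=mk^{m-1}\sum_{i\le k}\bar h_j(W_{i,j})-(m-1)k^mEh_j^*+O(n^{m-1/2-c/4}).$$
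By Lemma C.2(iii), the sum of $|h_j|$ over the tuples with a repeated index has mean $O(n^{m-1/2-2c})$.

Now sum (10) over the tuples of distinct indices. Use the bound on $E|\xi-[\xi]_T|$, together with (11), (15) and Markov's inequality. With probability $1-O(n^{-c/2})$, for all $m\le k\le n$,
$$\frac{k!}{(k-m)!}\,U_k\le k^mU+mk^{m-1}\sum_{i\le k}g_1(X_i)+Cn^{m-1/2-c/5}.$$
The same argument for $-g$ gives the matching lower bound. Apply the Borel–Cantelli lemma along the powers of two, and divide by $k^m$ for $n/2<k\le n$. The averages of $g_1(X_i)$ are almost surely bounded by the ergodic theorem, and $k^{-m}k!/(k-m)!=1+O(1/k)$. This proves (i) with $\varepsilon=c/5$.

For (ii), put $\xi_i=g_1(X_i)$. Integrate out $m-1$ arguments in (8). This shows that $\xi_0$ is within $L_2$-distance $C2^{-j\lambda/2}+(C_0/x_n)^{1/2}$ of a function of $Y_{0,j}$. Letting $n\to\infty$ gives $d_k(\xi)=O(k^{-\lambda/2})$, so Lemma B.1 applies. By (i), $\max_{k\le n}|k(U_k-U)-mS_k(\xi)|=o(\sqrt n)$ almost surely. ∎

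**Proof of Theorem 2.7 (variance estimation).** Keep $\xi_i=g_1(X_i)$. We use the Fourier representation of the weights, as de Jong and Davidson (2000) do:
$$\langle x,y\rangle:=\frac1n\sum_{i,k\le n}\kappa\Big(\frac{i-k}{b_n}\Big)x_iy_k=\operatorname{Re}\int\hat x\,\overline{\hat y}\,\varphi,\qquad \hat x(t)=\frac1{\sqrt n}\sum_{k\le n}x_ke^{\mathrm ikt/b_n}.$$

*Step 1: $\langle\xi,\xi\rangle\to\sigma^2$.* We may assume $\xi_0\ne0$, so that (1) implies $\sum\alpha_k<\infty$. We have
$$E|\langle\xi,\xi\rangle-\langle u,u\rangle|\le\|\varphi\|_1\,\mathcal N(\xi-u)\,\mathcal N(\xi+u).$$
By Lemma B.1(ii) it suffices to treat a bounded centered $u$ with a finite window. Its mixing coefficients $\alpha_t'$, with $\alpha_0'=1$, are summable.

By (R1), $|\operatorname{Cov}(u_0u_k,u_tu_{t+k})|$ is at most $C\alpha_t'$ for $0\le t\le k$, and at most $C\alpha_{t-k}'$ for $t>k$. So every sample autocovariance has variance at most $C/n$. Hence $\langle u,u\rangle$ has standard deviation $O(b_n/\sqrt n)$. Its mean tends to $\sigma^2(u)$ by dominated convergence.

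*Step 2: the effect of estimating $g_1$.* Let $\Delta_i=n^{-1}\sum_kg(X_i,X_k)-U-\xi_i$. By (10), (15) and $E|g(X_0,X_0)|<\infty$,
$$\Delta_i\le n^{-1}\sum_j\mu_{n,j}(h_j(W_{i,j},\cdot))+R_i,\qquad \max_iE|R_i|=o(n^{-1/2}).$$
Here $\mu_{n,j}$ is the measure $\mu_n$ of level $j$. The kernel $-g$ gives a corresponding lower bound.

With bars denoting sample means, $\hat g_1(X_i)=\xi_i+\Delta_i-\bar\Delta-\bar\xi$. By Lemma C.2(ii) we can therefore write $\hat g_1(X_i)=\xi_i+x_i+y_i$, where
$$|x|_2^2=\sum_ix_i^2=O_P(n^{1/3}),\qquad |y|_1=\sum_i|y_i|=o_P(\sqrt n).$$
The weights are bounded, and their absolute row sums are $O(b_n)$. Hence
$$|\langle x,x\rangle|\le\frac{Cb_n|x|_2^2}n,\qquad |\langle y,y\rangle|\le\frac{C|y|_1^2}n,\qquad |\langle x,y\rangle|\le\frac{C\sqrt{b_n}\,|x|_2|y|_1}n.$$
Since $\mathcal N(\xi)<\infty$, we have $E(\sum_k\kappa((i-k)/b_n)\xi_k)^2\le Cb_n$ and $E\int|\hat\xi\varphi|\le C$. Hence
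$$|\langle\xi,x\rangle|\le|x|_2\,O_P(\sqrt{b_n/n}),\qquad |\langle\xi,y\rangle|\le|y|_1\,O_P(n^{-1/2}).$$
All five terms tend to zero in probability. ∎

**Proof of Corollary 3.1 (Kendall's tau).** Let $F_1,F_2$ be the marginal distribution functions. Take independent uniform variables $\chi_i$, independent of everything else, and put
$$V_i^{(r)}=(1-\chi_i)F_r(X_i^{(r)}-)+\chi_iF_r(X_i^{(r)}),\qquad r=1,2.$$
Each $V_i^{(r)}$ is uniform on $(0,1)$, and $X_i^{(r)}=F_r^{-1}(V_i^{(r)})$ almost surely. By (R4), adjoining $\chi_i$ to $Z_i$ does not increase $\alpha_k$.

Extend $F_r^{-1}$ by $-\infty$ to the left of $(0,1)$ and by $+\infty$ to the right. In the new variables the kernel is $s_1s_2$, where $s_r(v,v')$ is $1$, $0$ or $-1$ according as $F_r^{-1}(v)$ is greater than, equal to or less than $F_r^{-1}(v')$. The function $s_r$ is monotone in each argument. Its oscillation is therefore at most
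$$s_r(v+\varepsilon,v'-\varepsilon)-s_r(v-\varepsilon,v'+\varepsilon),$$
whose integral over the unit square is at most $8\varepsilon$.

Thus Assumptions 2.1, 2.2 and 2.4(a) hold for $(V_i)$, with $Q=1$ and $\gamma=1$. In case (i), $p_k=0$. In case (ii), $V_i$ is a Lipschitz function of $X_i$, so Assumption 2.3 holds with any exponent in $(1,\lambda)$. Condition (1) holds because the kernel is bounded. ∎

**Proof of Theorem 4.1 (counterexample).** *Step 1: a building block.* Fix $N$, and let $D$ be large. Let the $A_i$ be independent and uniform on $\mathbb F_2^D$. Given these, let the $B_i$ be independent, with $B_i$ uniform on the orthogonal complement of $\{A_s:0<|s-i|\le N\}$. The sequence $V_i=(A_i,B_i)$ is stationary and $2N$-dependent. The kernel
$$\chi((a,b),(a',b'))=(-1)^{a\cdot b'+a'\cdot b}$$
satisfies $\chi(V_i,V_k)=1$ for $0<|i-k|\le N$. Its mean at independent arguments is $P(B_0=0)^2\le2^{4N-2D}$.

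We claim that the coefficient $\alpha_1$ of $(V_i)$ tends to zero as $D\to\infty$. Let $P^\circ$ be the law under which the $B_i$ with $-N<i\le N$ are instead uniform and independent of everything else. Under $P^\circ$, the past $(V_i)_{i\le0}$ and the future $(V_i)_{i>0}$ are independent. The vectors $A_s$, $-2N<s\le2N$, are linearly independent with probability tending to 1. On that event the true law has $P^\circ$-density
$$\prod_{-N<i\le N}\ \prod_{0<|s-i|\le N}\big(1+(-1)^{A_s\cdot B_i}\big)=\Pi_-\Pi_+\Pi_\times .$$
The three factors collect the terms that involve only the past, only the future, and both. Each is bounded by $2^{4N^2}$.

Expand $\Pi_\times$. Every non-constant term is $(-1)^{\Lambda(V^-,V^+)}$, where $\Lambda$ is a bilinear form of rank at least $D$ in $V^-=(V_i)_{-N<i\le0}$ and $V^+=(V_i)_{0<i\le N}$. Under $P^\circ$ these two vectors are independent and uniform. The Cauchy–Schwarz inequality and orthogonality of characters (Lindsey's lemma) give
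$$\big|E^\circ\phi(V^-)\phi'(V^+)(-1)^{\Lambda(V^-,V^+)}\big|\le2^{-D/2}\|\phi\|_\infty\|\phi'\|_\infty.$$
Let $G$ be a past event and $G'$ a future event. Apply this bound to the conditional expectations of $1_G\Pi_-$ and $1_{G'}\Pi_+$ given $V^-$ and $V^+$. Uniformly in $G$ and $G'$,
$$P(G\cap G')=E^\circ(1_G\Pi_-)\,E^\circ(1_{G'}\Pi_+)+o(1).$$
Using this also with $G$, $G'$ or both replaced by the whole space gives $P(G\cap G')=P(G)P(G')+o(1)$. This proves the claim.

*Step 2: superposition.* Take independent building blocks $V^{(j)}$, $j\ge1$, with parameters $N_j,D_j$ and kernels $\chi_j$. Independently of them, take i.i.d. labels $L_i\in\{0,1,\dots\}$ with
$$P(L_i=j)=q_j=2^{-j}/N_{j-1}\quad(j\ge1),\qquad N_0=1.$$
Let $X_i=(L_i,V_i^{(L_i)})$, with $V^{(0)}$ constant. Put $g=2^{-j}\chi_j$ if both labels equal $j\ge1$, and $g=0$ otherwise. Write $\rho_j=2^{-j}q_j^2$.

The parameters are chosen inductively. The labels below $j$ contribute a $U$-statistic of a finitely dependent sequence whose law is already fixed, and this statistic obeys the weak law of large numbers. Choose $N_j>N_{j-1}$ so large that $\sqrt{N_j}\,\rho_j\ge j$ and that, with probability at least $1-1/j$:

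- the labels below $j$ contribute at least $-\rho_j/8$ to $U_{N_j}-U$;
- the proportion of pairs among the first $N_j$ observations with both labels equal to $j$ is at least $3q_j^2/4$.

Then choose $D_j$ so large that $\chi_j$ has mean at most $1/8$ at independent arguments, and that the coefficient $\alpha_1$ of $V^{(j)}$ is at most $2^{-j}\min_{k\le2N_j}\varepsilon_k$. By (R4), $\alpha_k\le\varepsilon_k$ for all $k$.

With probability at least $1-2^{-j}$, no label above $j$ occurs among the first $N_j$ observations. Such labels contribute at most $N_j^{-2}$ to $U$. Hence $U_{N_j}-U\ge\rho_j/2-N_j^{-2}$ with probability tending to 1, and $\sqrt{N_j}(U_{N_j}-U)\to\infty$ in probability.

*Step 3: real-valued data.* Identify the countably many states with the integers, and interpolate $g$ bilinearly. This gives a bounded Lipschitz kernel. Alternatively, place the finitely many states with label $j$ in $(2^{-j-1},2^{-j}]$, and let $g$ vanish when an argument is 0. Then $g$ is continuous on a closed subset of $[0,1]^2$. Extend it by Tietze's theorem and symmetrize. ∎
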